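\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,fullpage,url}
\DeclareMathOperator{\KS}{\mathit{C}}
\DeclareMathOperator{\KP}{\mathit{K}}
\newcommand{\cnd}{\,|\,}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\begin{document}

\title{Sharp bounds for prescribing\\ conditional Kolmogorov complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a string $x$ and integers $n,m$, we look for a string $y$ such that $\KS(x\cnd y)=n+O(1)$ and $\KS(y\cnd x)=m+O(1)$. We show that it exists whenever $n\le \KS(x\cnd m)$ and $m\ge\min\{n,\log\KS(x)\}$. This removes the polynomial restrictions from a theorem of Romashchenko and Shen. Two families of counterexamples show that the resulting lower bounds for $m$ and for $\KS(x)$ are optimal in the worst case, up to additive constants.

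In particular, M.~Vyugin's theorem (the case $m=n$) holds for every $x$ of complexity at least $n$. The same assumption is enough to find any fixed number of strings whose complexities relative to $x$ and to each other are $n+O(1)$ in both directions.
\end{abstract}

\section{Introduction}

This paper is about an existence question for Kolmogorov complexity.\footnote{We write $\KS(x)$ and $\KS(x\cnd y)$ for plain complexity and its conditional version, and $\KP$ for prefix complexity; see~\cite{suv} for the definitions and basic properties. Integers (always non-negative) and tuples are identified with their binary encodings, $\Lambda$ is the empty string, logarithms are binary, and $\log 0=0$.

The following observation is used many times. If a set of at most $2^\ell$ strings can be enumerated given $\ell$ and $v$, then its elements have complexity at most $\ell+O(1)$ given $v$. Indeed, the ordinal number of an element, written with exactly $\ell$ bits, also tells us $\ell$. If the enumeration needs one more integer parameter $a$, the bound increases by $O(\log(a+2))$.}
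A string $x$ and two integers $n$ and $m$ are given. We want a string $y$ that misses $n$ bits of the information in $x$ and contains $m$ bits of new information:
$$
|\KS(x\cnd y)-n|\le c,\qquad |\KS(y\cnd x)-m|\le c.
$$
Let us call such a string an \emph{$(n,m)$-partner of $x$ with precision $c$}. If $n\le\KS(x)$, a partner with precision logarithmic in $\KS(x)+m$ is easy to get: remove $n$ bits from a shortest description of $x$ and add $m$ random bits. The question is when $c$ can be made constant.

Two positive results are known. M.~Vyugin~\cite{vyugin} proved by a game argument that an $(n,n)$-partner with constant precision exists if $\KS(x)\ge 2n+O(1)$; a version for several strings was given by An.~Muchnik, Shen and Vyugin~\cite{msv}. Romashchenko and Shen~\cite{rs} introduced a topological method and obtained the following theorem: \emph{for every polynomial $P$ there is a constant $c$ such that $x$ has an $(n,m)$-partner with precision $c$ whenever}
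\begin{equation}\label{eq:rs}
n+c\log n\le\KS(x)\le P(n),\qquad c\log n\le m\le P(n).
\end{equation}
These results say nothing when $\KS(x)$ is very close to $n$, even for $m=n$. For $m$ far from $n$ they also leave out strings of superpolynomial complexity, as well as small and large values of $m$.

We find out which of these restrictions are needed. Our main result (Theorem~\ref{thm:main}) says that \emph{a partner with constant precision exists if $n\le\KS(x\cnd m)$ and $m\ge\min\{n,\log\KS(x)\}$}. Then we construct matching counterexamples. As a consequence we can describe, under mild assumptions on the bounds, all the true statements of the form~\eqref{eq:rs} (Theorem~\ref{thm:exact}): \emph{if $\KS(x)$ may be as large as $k$, and $m$ ranges over an interval of $W$ integers, then the conditions
$$
\KS(x)\ge n+\log W,\qquad m\ge\min\{n,\log k\}
$$
are sufficient, and neither can be relaxed by more than a constant}. Finally, we prove the result of~\cite{msv} about several strings under the optimal assumption $\KS(x)\ge n$ (Theorem~\ref{thm:several}).

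A simple example explains where the term $\log\KS(x)$ comes from. There are only $O(2^m)$ strings $y$ with $\KS(y\cnd x)\le m+O(1)$, and each is a partner of $x$ for $O(1)$ values of $n$. So we need $m\ge\log\KS(x)-O(1)$ to serve all $n\le\KS(x)$. Conversely, let $m\ge\log\KS(x)$. Run all programs of length at most $2^m$ in parallel, and let $p$ be the first one that outputs $x$. Each prefix of $p$ is computable from $x$ and $m+1$ bits, and as the prefix grows, the complexity of $x$ given this prefix goes from $\KS(x)$ to $O(1)$ in bounded steps. It remains to control $\KS(y\cnd x)$ from below, and to see what happens for a single value of $n$, where the counting argument says nothing.

\section{Partners with constant precision}\label{sec:main}

We start with the positive result.

\begin{thm}\label{thm:main}
There exists a constant $c$ with the following property. Let a string $x$ and integers $n,m$ satisfy
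\begin{itemize}
\item $n\le\KS(x\cnd m)$,
\item $m\ge\min\{n,\log\KS(x)\}$.
\end{itemize}
Then $|\KS(x\cnd y)-n|\le c$ and $|\KS(y\cnd x)-m|\le c$ for some string $y$.
\end{thm}

\noindent
\emph{Remark:} It is enough that both assumptions hold up to an additive constant $e$; the precision then depends on $e$. To see this, apply the theorem to $m'=m+e$ and $n'=\min\{n,\KS(x\cnd m')\}$, and note that $n'=n-O(1)$.

For $m=n$ the second assumption is always true, and the first one follows, up to a constant, from $\KS(x)\ge n$. Indeed, if $\KS(x\cnd n)=n-s$ with $s\ge0$, then $n$ can be recovered from $s$ and the length of the program. So $\KS(x)\le n-s+O(\log(s+2))$, which gives $s=O(1)$. Thus \emph{every string of complexity at least $n$ has an $(n,n)$-partner with constant precision}. This is optimal, since $\KS(x\cnd y)\le\KS(x)+O(1)$.

\smallskip

The proof has two cases. The case $m\ge\log\KS(x)$ is treated now, and the case $n\le m<\log\KS(x)$ in Section~\ref{sec:game}. In the first case we follow~\cite{rs}: the partner consists of a prefix of a description of $x$ and a prefix of a random string, and the two lengths are found by a topological argument. We use a different description and a different set of admissible pairs of lengths. They are chosen so that no logarithmic errors appear on the boundary.

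\begin{proof}[Proof for $m\ge\log\KS(x)$]
Let $p$ be the first program of length at most $2^m$ that is found to output $x$. Here and in the rest of the proof a subscript denotes the prefix of that length. For every $u\le|p|$ we have
\begin{equation}\label{eq:prefix}
\KS(p_u\cnd x)\le m+O(1),
\end{equation}
because $u$, written with exactly $m+1$ bits, determines both $m$ and $u$.

Next, we choose a string $z$ of length $m$ such that
\begin{equation}\label{eq:z}
\KS(z\cnd x)\ge m-1,\qquad \KS(x\cnd z)\ge n-O(1).
\end{equation}
This is done by a standard counting argument. Let $\ell$ be the least integer such that $\KS(x\cnd z)\le\ell$ for at least half of the $m$-bit strings $z$. Fewer than $2^{\ell+2}$ strings share this property with $x$, and they can be enumerated given $\ell$ and $m$. Hence $n\le\KS(x\cnd m)\le\ell+O(1)$. By the minimality of $\ell$, more than half of all $z$ satisfy $\KS(x\cnd z)\ge\ell$. Since fewer than half satisfy $\KS(z\cnd x)<m-1$, some $z$ has both properties~\eqref{eq:z}.

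We need the following topological fact, proved in Section~\ref{sec:top}.

\begin{lem}\label{lem:top}
Let $f$ and $g$ be real functions on the grid $\{0,\ldots,U\}\times\{0,\ldots,V\}$ that change by at most $L$ when one coordinate changes by $1$. Assume that for all $u$ and $v$
$$
f(0,v)\ge-L,\qquad f(U,v)\le L,\qquad g(u,0)\le L,\qquad g(u,V)\ge-L.
$$
Then $|f|\le3L$ and $|g|\le3L$ at some point of the grid.
\end{lem}

For $0\le u\le|p|$ and $0\le v\le m$ let
$$
y(u,v)=\bigl(p_u,\ z_{\max\{v,\,m-2u\}}\bigr),
$$
and consider the functions
$$
f(u,v)=\KS(x\cnd y(u,v))-n,\qquad g(u,v)=\KS(y(u,v)\cnd x)-m.
$$
One step in the grid adds or removes at most two bits at the end of each component of $y$, so $f$ and $g$ change by $O(1)$. Let us check the four sides.

\begin{itemize}
\item Side $u=0$. Here $y=(\Lambda,z)$ for every $v$, so $f\ge-O(1)$ by~\eqref{eq:z}.
\item Side $u=|p|$. Here $y$ determines $x$, so $f\le O(1)$.
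\item Side $v=0$. If $2u>m$, then $y=(p_u,\Lambda)$ and $g\le O(1)$ by~\eqref{eq:prefix}. If $2u\le m$, then $y=(p_u,z_{m-2u})$. Writing each bit of $p_u$ twice, then $01$, and then $z_{m-2u}$, we encode $y$ by $m+2$ bits. So again $g\le O(1)$.
\item Side $v=m$. Here $y$ contains $z$, so $g\ge-O(1)$ by~\eqref{eq:z}.
\end{itemize}

All these constants are absolute. Lemma~\ref{lem:top} gives a point $(u,v)$ where both $f$ and $g$ are $O(1)$, and $y(u,v)$ is the required string.
\end{proof}

\noindent
\emph{Remark:} The only properties of $p$ that we need are~\eqref{eq:prefix} and $\KS(x\cnd p)\le n+O(1)$. If $m\ge\KS(x)-n$, a shortest description of $x$ without its last $n$ bits has both of them. So the second assumption of Theorem~\ref{thm:main} may also be replaced by $m\ge\KS(x)-n$.

\section{A digression on sign conditions}\label{sec:top}

The argument in~\cite{rs} follows the image of the boundary of a rectangle and computes its winding number. We know only one inequality on each side, so the Poincar\'e--Miranda theorem (see~\cite{kulpa}) is more convenient. In dimension two it says: \emph{let $F$ and $G$ be continuous functions on a rectangle such that $F\ge0$ on the left side, $F\le0$ on the right side, $G\le0$ on the bottom side and $G\ge0$ on the top side; then $F$ and $G$ have a common zero}. Lemma~\ref{lem:top} is its discrete version.

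\begin{proof}[Proof of Lemma~\ref{lem:top}]
We may assume that $U,V\ge1$, duplicating the only row or column if necessary. Let $\varphi(t)=\operatorname{sign}(t)\max\{|t|-L,0\}$. The functions $F=\varphi\circ f$ and $G=\varphi\circ g$ still change by at most $L$ in one step, and they have the signs required by the Poincar\'e--Miranda theorem at the boundary points of the grid. Extend them bilinearly to each unit square. The signs on the sides are preserved, so the extensions have a common zero.

Consider a unit square that contains this zero. The function $F$ is non-negative at one of its corners and non-positive at one of its corners, so $|F|\le2L$ at all four. The same holds for $G$. Hence $|f|\le3L$ and $|g|\le3L$ at each corner.
\end{proof}

\section{Combination with Vyugin's game}\label{sec:game}

If $m<\log\KS(x)$, then $m$ bits may be too few to find a useful description of $x$. Here we turn to the game technique. The next proposition is the combinatorial core of the arguments of Vyugin~\cite{vyugin} (for $r=1$) and of Muchnik, Shen and Vyugin~\cite[Section~4]{msv} (for all $r$). We need it for an arbitrary enumerable relation, so we recall the proof.

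\begin{prop}[Muchnik, Shen, Vyugin]\label{prop:game}
Fix $r\ge1$, and let the parts $X_0,\ldots,X_r$ be disjoint copies of $\mathbb{N}$. Suppose that an algorithm enumerates a relation ``$u$ rejects $v$'' between vertices of different parts, and each vertex rejects at most $D$ vertices in each part, where $D\ge1$. Given $D$ and this algorithm, one can enumerate a set of \emph{teams} $(x_0,\ldots,x_r)\in X_0\times\ldots\times X_r$ and a set of \emph{exceptional} vertices in $X_0$ so that
\begin{itemize}
\item each vertex belongs to $O(D)$ teams;
\item there are $O(D^{r^2+r+1})$ exceptional vertices;
\item each non-exceptional vertex of $X_0$ belongs to a team where no member rejects another.
\end{itemize}
The constants depend only on $r$.
\end{prop}

\begin{proof}
Teams are formed and dissolved in the course of time, and we enumerate all teams ever formed. At each moment a vertex is either free or a member of one current team. It also has a \emph{type}, a matrix $(a_{ij})_{i\ne j}$ of integers that is initially zero. A team is always formed from free vertices of the same type, no two of which have been teammates before. When we learn that the $i$th member of a current team rejects the $j$th one, we dissolve the team and increase $a_{ij}$ by $1$ for all its members (for one such pair $i,j$).

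For a vertex of $X_i$, the entry $a_{ij}$ counts distinct vertices of $X_j$ rejected by it, so $a_{ij}\le D$. A non-zero type is always acquired by vertices of all parts at once, so all its entries are at most $D$. Therefore at most $(D+1)^{r(r+1)}$ types occur, and each vertex belongs to at most $R=r(r+1)D+1$ teams.

It remains to say when teams are formed. The vertices of $X_0$ are introduced one by one, in parallel with the enumeration and processing of rejections. Each gets a first team whose other members have not been used yet. For each non-zero type, the first $rR$ vertices of $X_0$ that acquire this type are declared exceptional and stay free forever. Each later vertex of $X_0$ that acquires it gets a new team immediately.

This is always possible. The number of free vertices of a given non-zero type is the same in all parts, and at that moment it exceeds $rR$ in $X_0$. We choose the members from $X_1,\ldots,X_r$ in turn. There are at most $r$ members already chosen, and each has at most $R$ former teammates in the next part, so a suitable vertex remains. Finally, the last team of a non-exceptional vertex is never dissolved, so it contains no rejection.
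\end{proof}

For $m=n$ one applies this proposition with $D=2^n$, saying that $u$ rejects $v$ if $\KS(v\cnd u)<n$. For $m>n$ there are two difficulties. First, the two sides may reject different numbers of vertices. We restore the balance by replacing $y$ with a bundle of strings. Second, the length of a description of $y$ given $x$ reveals $m$ but not $n$, so the candidates for all $n\le m$ must fit into one list of size $O(2^m)$. For this reason we use large bundles only after the smaller ones have failed.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\le m<\log\KS(x)$]
We may assume that $m$ exceeds a large constant; otherwise $y=x$ works.

For all integers $i,s$ with $i+s\le m$ we define a \emph{process} $(m,i,s)$. It is an application of Proposition~\ref{prop:game} with $r=1$ and $D=2^{i+1}$. The part $X_0$ consists of all strings, and $X_1$ consists of the \emph{bundles}
$$
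B_j=\{(m,i,s,j,b): 0\le b<2^s\},\qquad j=0,1,2,\ldots
$$
Call a bundle \emph{poor} for a string $x'$ if $\KS(y\cnd x')<m$ for at least half of its elements $y$. The rejections are defined as follows.
\begin{itemize}
\item A string rejects the first $D$ bundles of the process that are found to be poor for it (all poor bundles, if there are fewer).
\item A bundle rejects $x'$ if $\KS(x'\cnd y)<i$ for at least half of its elements $y$. Each $y$ satisfies this inequality for fewer than $2^i$ strings $x'$, so a bundle rejects fewer than $D$ strings.
\end{itemize}
The process is computable given $m,i,s$. Its exceptional strings have complexity at most $3i+O(\log m)=O(m)$. Since $\KS(x)>2^m$ and $m$ is large, our string $x$ is not exceptional in any of these processes.

Fewer than $2^m$ strings $y$ satisfy $\KS(y\cnd x)<m$, so fewer than $2^{m-s+1}$ bundles of the process $(m,i,s)$ are poor for $x$. Let $s(i)$ be the least $s$ for which fewer than $2^{i+1}$ of them are poor for $x$. It exists, since $s=m-i$ has this property.

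In the process $(m,n,s(n))$ the string $x$ rejects all the bundles that are poor for it. So $x$ has a teammate $B$ that is not poor for $x$ and does not reject $x$. Fewer than half of the strings $y\in B$ have $\KS(y\cnd x)<m$, and fewer than half have $\KS(x\cnd y)<n$. Hence some $y\in B$ satisfies
$$
\KS(y\cnd x)\ge m,\qquad \KS(x\cnd y)\ge n.
$$
Knowing $y$, we know the process and the bundle $B$, which has $O(2^n)$ teammates. Therefore $\KS(x\cnd y)\le n+O(1)$.

To bound $\KS(y\cnd x)$, let $S$ be the union of all bundles that are teammates of $x$ in the processes $(m,i,s)$ with $i\le m$ and $s\le s(i)$. This set contains $y$. It can be enumerated given $x$ and $m$, because $s\le s(i)$ means that for each $s'<s$ at least $2^{i+1}$ bundles of the process $(m,i,s')$ are poor for $x$, and this is an enumerable condition. The size of $S$ is at most
$$
\sum_{i\le m}\ \sum_{s\le s(i)}O(2^{i+s})=O\Bigl(\sum_{i\le m}2^{i+s(i)}\Bigr).
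$$
In the last sum, the terms with $s(i)=0$ contribute less than $2^{m+1}$. If $s(i)>0$, then the process $(m,i,s(i)-1)$ has at least $2^{i+1}$ bundles that are poor for $x$, and they contain at least $2^{i+s(i)-1}$ strings of complexity less than $m$ given $x$. Bundles of different processes are disjoint, so these terms also contribute less than $2^{m+1}$. Thus $|S|=O(2^m)$ and $\KS(y\cnd x)\le m+O(1)$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Strings without partners}\label{sec:negative}

Now we show that neither assumption of Theorem~\ref{thm:main} can be dropped, starting with the lower bound for $m$. Some related negative results are known. There are strings from which no randomness can be extracted with a small advice (see~\cite{mmsv}). Also, Vyugin~\cite{vyugin-systems} showed that a version of his theorem for three strings, with additional independence requirements, is true with precision $O(\log\KS(x))$ but false with precision $O(\log n)$. For our question we need a bound that is exact up to a constant and holds for each single $n$.

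\begin{thm}\label{thm:threshold}
For every $c$ there exists $c'$ such that for all integers $k\ge n\ge m+c'$ there is a string $x$ with the following properties:
\begin{itemize}
\item $k\le\KS(x)\le k+c'2^m$ and $\KS(x\cnd m)\ge k$;
\item no string $y$ satisfies both $\KS(y\cnd x)\le m$ and $|\KS(x\cnd y)-n|\le c$.
\end{itemize}
\end{thm}

\noindent
\emph{Remark:} If $m\le\min\{n,\log k\}-c'$, then $\KS(x)$ is between $k$ and $2k$. So the threshold $\min\{n,\log\KS(x)\}$ is optimal for every $n$ and for every order of magnitude of $\KS(x)$.

\begin{proof}
Let $a$ be a large integer, to be chosen depending on $c$. Let $X_{n,m}$ be the set of all triples $(n,m,w)$, where $w$ is a string. We describe one process that serves all pairs $n,m$ with $m\le n-a$. Call a pair $(x,y)$ an \emph{edge} if for some such $n,m$
$$
x\in X_{n,m},\qquad \KS(y\cnd x)\le m,\qquad \KS(x\cnd y)\le n+c.
$$
We enumerate the edges without repetitions and maintain lists $L(y,n,m,i)$, initially empty. Each list is divided into consecutive \emph{blocks} of $2^a$ entries; the last block may be incomplete.

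At the beginning every string is \emph{active} and has \emph{rank} $0$. Suppose that an edge $(x,y)$ with $x\in X_{n,m}$ appears. If $x$ is not active, we do nothing. If $x$ is active and has rank $i$, we append it to $L(y,n,m,i)$, and then:
\begin{itemize}
\item if $x$ opens a new block, it stays active and its rank becomes $i+1$;
\item otherwise $x$ becomes inactive forever, and the string that opened the block is called the \emph{parent} of $x$.
\end{itemize}
A string of $X_{n,m}$ is the first component of fewer than $2^{m+1}$ edges, so its rank stays below $2^{m+1}$.

Fix $y$ and $n$. The lists $L(y,n,m,i)$, for all $m$ and $i$, together have fewer than $2^{n+c+1}$ entries. At most $\sum_{m\le n-a}2^{m+1}<2^{n-a+2}$ of these lists are non-empty. So the number of blocks in them is less than
$$
2^{n+c+1-a}+2^{n-a+2}\le2^{n+c+3-a}.
$$
A string $x$ that opens one of these blocks is determined by $y$, $a$, $c$ and the ordinal number of the block, written with $n+c+3-a$ bits (from which we also recover $n$). Hence $\KS(x\cnd y)\le n-a+O(\log a)$, with a constant that depends only on $c$. We fix $a$ so that this bound is less than $n-c$. Then \emph{every string of $X_{n,m}$ that stays active forever has the second property in the theorem}, since each of its edges makes it open a block.

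It remains to find such a string of the right complexity. From now on the constants may depend on $a$ too. Take any $x_0\in X_{n,m}$, let $x_1$ be its parent, $x_2$ the parent of $x_1$, and so on. The final rank of a parent exceeds that of its child. So after fewer than $2^{m+1}$ steps the chain ends at some $x\in X_{n,m}$ that stays active forever. Given $x_0$ and the number of steps we can compute $x$, so
$$
\KS(x)\le\KS(x_0)+O(m+1).
$$

We can also go back. A string opens at most one block while it has a given rank. So $x_j$ can be computed from $x_{j+1}$, the final rank of $x_j$, and the position of $x_j$ in the block where it became inactive. This position is a number from $1$ to $2^a-1$. For each $i<2^{m+1}$ write down, using $a$ bits, the position of the inactive member of the chain that has final rank $i$, or $0$ if there is no such member. This table has $O(2^m)$ bits, and together with $x$ it determines $x_0$. Hence
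$$
\KS(x_0)\le\KS(x\cnd m)+O(2^m).
$$
Since $\KS(x\cnd m)\le\KS(x)+O(1)$, there is a constant $A$ such that both $\KS(x)$ and $\KS(x\cnd m)$ differ from $\KS(x_0)$ by at most $A2^m$.

Finally, choose $x_0\in X_{n,m}$ with $k+A2^m\le\KS(x_0)\le k+A2^m+O(1)$. It exists: the complexity of $(n,m,w)$ is $O(\log n)\le k$ for $w=\Lambda$ (if $c'$ is large), changes by $O(1)$ when a bit is appended to $w$, and is unbounded. The corresponding $x$ has both properties if $c'$ is large enough.
\end{proof}

Next we consider the assumption $n\le\KS(x\cnd m)$. One would like to replace it by $n\le\KS(x)$, as we did for $m=n$. This is impossible: when many values of $m$ are allowed, $\KS(x)$ must exceed $n$ by the logarithm of their number.

\begin{thm}\label{thm:margin}
Let a non-empty finite set of integers $M_n$ and an integer $k(n)\ge n$ be computable from $n$. For every $c$ there exists $c'$ with the following property. If $n\ge c'$ and
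$$
k(n)\le n+\log|M_n|-c',
$$
then there are $m\in M_n$ and a string $x$ such that
\begin{itemize}
\item $k(n)\le\KS(x)\le 2k(n)$;
\item $x$ has no $(n,m)$-partner with precision $c$.
\end{itemize}
\end{thm}

\noindent
\emph{Remark:} For $M_n=\{n,\ldots,2n\}$ we see that the condition $\KS(x)\ge n+0.99\log n$ is not enough even for $n\le m\le2n$. Thus a logarithmic margin in~\eqref{eq:rs} is unavoidable.

\begin{proof}
Again let $a$ be a large integer to be chosen later, and let $c'\ge a+\log a$. The constants in $O$-notation may depend on $c$ and on the algorithms for $M_n$ and $k(n)$, but not on $a$. Write $k=k(n)$ and $N=2^{n-a}$. Taking every $a$th element of $M_n$, starting with the least one, we get numbers $m_1,\ldots,m_t$ with $m_{j+1}\ge m_j+a$ and $t\ge|M_n|/a$. Consider $t$ disjoint groups of $N$ strings:
$$
G_j=\{(n,j,w): |w|=n-a\},\qquad j=1,\ldots,t.
$$
Since $tN\ge2^k$, some group contains a string of complexity at least $k$. Let $G_i$ be the first such group, let $x$ be such a string in it, and let $m=m_i$. All strings in the earlier groups have complexity less than $k$, so $x$ is among the first $2^k+N\le2^{k+1}$ strings of $G_1,G_2,\ldots$ Hence $\KS(x)\le k+O(\log n)\le2k$ if $c'$ is large.

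Now run all programs on all inputs, obtaining better and better upper bounds for complexities. At each moment, call \emph{current} the first group that contains a string not yet known to have complexity less than $k$. The number of the current group never decreases, and from some moment on it equals $i$. For each string $y$ we maintain a list. Whenever a string $x'$ belongs to the current group $G_j$ and it is known that $\KS(y\cnd x')\le m_j+c$, we append $x'$ to the list of $y$, unless it is already there. This process is computable given $n$ and $a$.

Suppose that $y$ is an $(n,m)$-partner of $x$ with precision $c$. Then $x$ eventually appears in the list of $y$. There are two possibilities.
\begin{itemize}
\item The list of $y$ gets fewer than $N$ entries from $G_1,\ldots,G_{i-1}$. Then $x$ is among its first $2N$ entries. The position of $x$, written with $n-a+1$ bits, also determines $n$ if $a$ is known. So $\KS(x\cnd y)\le n-a+O(\log a)$.
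\item The list of $y$ gets at least $N$ entries from $G_1,\ldots,G_{i-1}$. Each of the $N$ strings of $G_j$ enters fewer than $2^{m_j+c+1}$ lists, so the number of strings $y$ with this property is at most
$$
\sum_{j<i}2^{m_j+c+1}\le2^{m-a+c+2}.
$$
They can be enumerated given $a$ and $x$, because $x$ contains $n$ and $i$. So $\KS(y\cnd x)\le m-a+O(\log a)$.
\end{itemize}
For large $a$ we get $\KS(x\cnd y)<n-c$ or $\KS(y\cnd x)<m-c$, a contradiction.
\end{proof}

\section{The exact range of parameters}\label{sec:exact}

The theorems of Vyugin and of Romashchenko and Shen have the same form: a partner exists if $\KS(x)$ and $m$ lie in intervals that depend on $n$. Putting our results together, we can tell which statements of this form are true.

\begin{thm}\label{thm:exact}
Let $k_-,k_+,m_-,m_+$ be total computable integer functions of $n$; we also allow $k_+=\infty$. Assume that $n\le k_-(n)\le k_+(n)/2$, and that $W(n)=m_+(n)-m_-(n)+1$ is positive and non-decreasing. Then the following are equivalent.

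\textup{\textbf{(a)}}~For some constant $c$, a string $x$ has an $(n,m)$-partner with precision $c$ whenever
$$
k_-(n)\le\KS(x)\le k_+(n),\qquad m_-(n)\le m\le m_+(n).
$$

\textup{\textbf{(b)}}~The lower bounds satisfy
$$
k_-(n)\ge n+\log W(n)-O(1),\qquad m_-(n)\ge\min\{n,\log k_+(n)\}-O(1).
$$
\end{thm}

\noindent
\emph{Remark:} For $P(n)=n^d$ with $d\ge2$, the least coefficient of $\log n$ that works in~\eqref{eq:rs} is exactly $d$, in both places. If there is no upper bound for $\KS(x)$, then $m\ge n-O(1)$ is required.

\begin{proof}
Assume (b), and let $x,n,m$ be as in (a). The second assumption of Theorem~\ref{thm:main} holds up to a constant. To check the first one, suppose that $\KS(x\cnd m)=n-s$ with $s\ge0$. We describe $x$ by a self-delimiting code of $s$, then the number $m-m_-(n)$ written with $\lceil\log W(n)\rceil$ bits, and then a shortest program for $x$ given $m$. Adding $s$ to the total length of the last two parts, we get $n+\lceil\log W(n)\rceil$. This is a strictly increasing computable function of $n$, so we can recover $n$, separate the two parts, and find $m$ and $x$. Hence
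$$
n+\log W(n)-O(1)\le\KS(x)\le n+\log W(n)-s+O(\log(s+2)),
$$
and $s=O(1)$. Now (a) follows from Theorem~\ref{thm:main} and the remark after its statement.

Assume (a). Theorem~\ref{thm:margin}, applied to $k=k_-$ and $M_n=\{m_-(n),\ldots,m_+(n)\}$, shows that $k_-(n)>n+\log W(n)-c'$ for all $n\ge c'$. This gives the first inequality in (b). For the second one, take $c'$ from Theorem~\ref{thm:threshold} and let $k=k_-(n)$ and $m=m_-(n)+c$. If $m\le n-c'$ and $c'2^m\le k_+(n)/2$, that theorem gives a string of complexity between $k_-(n)$ and $k_+(n)$ that has no $(n,m_-(n))$-partner with precision $c$. So one of these two inequalities fails, and $m\ge\min\{n,\log k_+(n)\}-O(1)$.
\end{proof}

Note that this is a worst-case description. A particular string may have partners outside the range of Theorem~\ref{thm:main}, as the remark at the end of Section~\ref{sec:main} shows. We do not describe all the possible pairs $(n,m)$ for an individual $x$, and we do not determine the exact bounds when $\KS(x)$ is confined to an interval much shorter than $[k,2k]$.

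\section{The case of several strings}\label{sec:several}

Muchnik, Shen and Vyugin~\cite[Theorem~5]{msv} showed that a string $x_0$ can be included in a family $x_0,\ldots,x_r$ where all pairwise conditional complexities are $n+O(1)$, provided that $\KS(x_0)$ is large enough. Their method needs complexity about $(r^2+r+1)n$; compare the number of exceptional vertices in Proposition~\ref{prop:game}. A topological argument covers all the remaining values.

\begin{thm}\label{thm:several}
For every $r\ge1$ there exists a constant $c$ with the following property: if $\KS(x_0)\ge n$, then there are strings $x_1,\ldots,x_r$ such that $|\KS(x_i\cnd x_j)-n|\le c$ for all distinct $i,j\in\{0,1,\ldots,r\}$.
\end{thm}

\noindent
\emph{Remark:} There are $r(r+1)$ equations to satisfy, but two dimensions are still enough. We use Lemma~\ref{lem:top} only to construct a part $w$ common to $x_1,\ldots,x_r$.

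\begin{proof}
All constants may depend on $r$. We may assume that $n$ is large; otherwise take $x_i=x_0$. Write $x=x_0$ and $\KS(x)=n+d$.

First we dispose of large $d$, as in~\cite{msv}. Apply Proposition~\ref{prop:game} with $D=2^n$, where each part is a copy of the set of all strings and $u$ rejects $v$ if $\KS(v\cnd u)<n$. Teammates have complexity at most $n+O(1)$ relative to each other, so a team without rejections is a solution. Exceptional strings have complexity $O(n)$. Thus we may assume that $d=O(n)$. Let $t=\lfloor\sqrt d\rfloor$; since $n$ is large, $rt\le n$.

\begin{lem}\label{lem:w}
There is a tuple $w$ with first two components $n$ and $t$ such that
$$
\KS(x\cnd w)=n+t+O(1),\qquad \KP(w\cnd x,n)=t+O(1).
$$
\end{lem}

\begin{proof}[Proof of the lemma]
Let $p$ be the first program of length $n+d$ that is found to output $x$. Let $e$ be a $t$-bit string with $\KP(e\cnd x,n)\ge t$. For $0\le u\le d-t$ and $0\le v\le t$ let $w=(n,t,p_u,e_v)$, where $p_u$ and $e_v$ are prefixes, and let
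$$
f(u,v)=\KS(x\cnd w)-n-t,\qquad g(u,v)=\KP(w\cnd x,n)-t.
$$
Both functions change by $O(1)$ in one step. We check the four sides.
\begin{itemize}
\item Side $u=0$. Suppose that $f=-s$ with $s\ge0$. Then $x$ is described by self-delimiting codes of $t$, $e_v$ and $s$, followed by a program of length $n+t-s$; the number $n$ is recovered from this length. So $n+d\le n-s+O(t+\log(s+2))$. Since $t\le\sqrt d$, this implies $s=O(1)$.
\item Side $u=d-t$. Only $n+t$ bits of $p$ are missing, so $f\le O(1)$.
\item Side $v=0$. Here $w$ is computable from $x,n,d,u$. So $\KP(w\cnd x,n)=O(\log(d+2))\le t+O(1)$, and $g\le O(1)$.
\item Side $v=t$. Here $w$ contains $e$, so $g\ge-O(1)$.
\end{itemize}
It remains to apply Lemma~\ref{lem:top}.
\end{proof}

Fix a constant $c_1\ge0$ such that $\KS(x\cnd w)<n+t+c_1$. Take the first program of length less than $n+t+c_1$ that is found to map $w$ to $x$, and pad it by $10\ldots0$ to get a string $q$ of length $n+t+c_1$. Given $w$, the strings $x$ and $q$ are computable from each other, so $\KS(q\cnd w)\ge|q|-O(1)$. Since $w$ determines $|q|$, it follows that $\KP(q\cnd w)=|q|+O(1)$.

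Split $q$ into $r$ blocks $q^1,\ldots,q^r$ of length $t$ and one remaining block. Choose a string $z$ that consists of $r$ blocks $z^1,\ldots,z^r$ of length $n-t$ and satisfies $\KP(z\cnd x,w)\ge|z|$. We claim that the strings
$$
x_i=(w,q^i,z^i),\qquad i=1,\ldots,r,
$$
have the required property.

We use the Levin--G\'acs formula (see~\cite[Chapter~4]{suv}):
\begin{equation}\label{eq:chain}
\KP(\alpha,\beta\cnd\gamma)=\KP(\alpha\cnd\gamma)+\KP(\beta\cnd\alpha,\KP(\alpha\cnd\gamma),\gamma)+O(1).
\end{equation}
The number $\KP(q\cnd w)$ can be found from $w$ and $O(1)$ bits, so~\eqref{eq:chain} gives $\KP(q,z\cnd w)\ge|q|+|z|-O(1)$. The lengths of all $2r+1$ blocks of $q$ and $z$ are known from $w$. Therefore, for any two disjoint sets of blocks, the prefix complexity of the first set, given $w$ and the second set, equals its total length up to $O(1)$. (A much shorter description, preceded by all the blocks outside the first set, would compress the pair $q,z$.) For distinct $i,j\ge1$ we get
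\begin{gather*}
\KP(x_0\cnd x_j,n)=|q|-t+O(1)=n+O(1),\\
\KP(x_i\cnd x_j,n)=|q^i|+|z^i|+O(1)=n+O(1),
\end{gather*}
and also $\KP(z^i\cnd x,w)=n-t+O(1)$. Now recall that $q^i$ is computable from $x$ and $w$, and that $\KP(w\cnd x,n)=t+O(1)$ can be found from $w$ and $O(1)$ bits. Applying~\eqref{eq:chain} again, we obtain
$$
\KP(x_i\cnd x_0,n)=\KP(w,z^i\cnd x,n)+O(1)=t+(n-t)+O(1)=n+O(1).
$$

Finally, we return to plain complexity. It is a standard fact that $\KP(\alpha\cnd\beta,n)=n+O(1)$ implies $\KS(\alpha\cnd\beta)=n+O(1)$. Indeed, a prefix program padded to length $n+c_2$, for a constant $c_2$, determines $n$; this gives the upper bound. And if $\KS(\alpha\cnd\beta)=n-s$ with $s\ge0$, then $\KP(\alpha\cnd\beta,n)\le n-s+O(\log(s+2))$, so $s=O(1)$.
\end{proof}

\end{document}
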